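\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}

\title{The Asymptotically Optimal Robin Parameter for Schwarz Waveform Relaxation for All Scalings of Iteration Count, Overlap, and Time Window Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimized Schwarz waveform relaxation uses Robin transmission conditions, and on a bounded time window the best Robin parameter depends on the number of iterations. For the heat equation with two overlapping subdomains, Alfonso Rodriguez, Gander and Kwok recently found the parameter that minimizes an upper bound for the error.

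We minimize the worst-case error itself. For every iteration count $n$, overlap $\delta$, window length $T$ and Robin parameter, we prove that the $L^2$ contraction factor lies between $ce^{-N}/(1+N)$ and $Ce^{-N}$, with absolute constants and an explicit exponent $N$. We then determine the optimal parameter and the optimal rate in every asymptotic regime. When $n\delta^2/T$ is small, the optimal rate is strictly better than the known bound and is reached at a different parameter. When $n\delta^2/T$ is large, we find the optimal contraction factor together with its algebraic prefactor and leading constant.
\end{abstract}

\section{Introduction}
Schwarz waveform relaxation (SWR) with Dirichlet transmission conditions converges linearly on long time windows and superlinearly on bounded ones \cite{GS,GK}. Optimized SWR (OSWR) uses Robin conditions, whose parameter $p$ is traditionally found from a min-max problem over a range of frequencies \cite{GH,BGH}. For a small overlap $\delta$ this gives $p$ of order $\delta^{-1/3}$. However, the lowest frequency has to be chosen heuristically, and the result does not depend on the number $n$ of iterations. After time discretization, parameters that depend on $n$ can be computed numerically \cite{AJP}.

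The first closed formulas in terms of $n$, $\delta$ and the window length $T$ are due to Alfonso Rodriguez, Gander and Kwok \cite{AGK}. They bound the $n$-step contraction factor by an exponentially weighted Fourier transform, a technique also used in \cite{BGKL}, and minimize this bound over $p$. With $\nu=n\delta^2/T$, their main theorem \cite[Theorem 4.2]{AGK} gives for the minimizer $\bar p$ and the minimal bound $\bar\rho$
\begin{align}
\bar p&\approx \frac{n\delta}{T}+\frac{3}{2\delta}, & \bar\rho&\approx e^{-n\nu}(4e\nu)^{-n} &&(\nu\to\infty),\label{eq:AGKlarge}\\
\bar p&\sim\Bigl(\frac49\Bigr)^{1/5}\frac{\nu^{2/5}}{\delta}, & -\log\bar\rho&\sim \frac{10}{3}\Bigl(\frac23\Bigr)^{1/5} n\nu^{1/5}&&(\nu\to0).\label{eq:AGKsmall}
\end{align}
Without a lower bound, this does not decide which parameter is best for the algorithm, or how small the error can be made.

We answer both questions. Theorem \ref{thm:twosided} gives upper and lower bounds with the same exponent for all $n$, $\delta$, $T$ and $p$. Theorem \ref{thm:main}, our main result, gives the true optimum in every asymptotic regime. In particular, the constant $3.07\ldots$ in \eqref{eq:AGKsmall} improves to the optimal value $4$ when $n\nu^{1/5}\to\infty$, and for fixed $n$ the power $1/5$ improves to $1/6$. The bound in \eqref{eq:AGKlarge} improves by a factor of order $\sqrt n\,\nu$.

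We use the scaling of \cite{AGK}, and the quartic equation \eqref{eq:quartic} first appeared there. Three further ideas come from other areas. The duality in Section \ref{sec:2} is classical for truncated convolutions \cite{Sarason}. The identity behind our lower bound is a form of the pairing between integrals of a weight and of its reciprocal over intersecting contours, see \cite{Bertola}. Approximating iterated Volterra operators by operators of low rank is in the spirit of \cite{Eveson}.

\section{Laplace transform and duality}\label{sec:2}
Consider $\partial_tu-\partial_{yy}u=f$ on $\R\times(0,T)$, with subdomains $\Omega_1=(-\infty,\delta)$ and $\Omega_2=(0,\infty)$, where $\delta>0$. The errors $E_i^n$ of alternating OSWR solve the homogeneous heat equation in $\Omega_i$ with zero initial data and
\[
(\partial_y+p)(E_1^n-E_2^{n-1})(\delta,\cdot)=0,\qquad(-\partial_y+p)(E_2^n-E_1^n)(0,\cdot)=0 .
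\]
The Laplace transforms of the traces $g^n=(\partial_y+p)E_2^n(\delta,\cdot)$ satisfy \cite[Section 3.1]{AGK}
\[
\hat g^n(s)=\Phi(\sqrt s)\,\hat g^0(s),\qquad \Phi(z)=e^{-2n\delta z}\Bigl(\frac{p-z}{p+z}\Bigr)^{2n}.
\]
Let $K:g^0\mapsto g^n$ be this convolution operator on $L^2(0,T)$. The \emph{contraction factor} is
\[
\rho(p)=\|K\|=\sup_{g^0\ne0}\frac{\|g^n\|_{L^2(0,T)}}{\|g^0\|_{L^2(0,T)}} .
\]
By causality, $\rho$ is nondecreasing in $T$. By parabolic scaling, it depends only on
\[
n,\qquad \nu=n\delta^2/T,\qquad q=\delta p,
\]
so we may set $\delta=1$ or $T=1$ when convenient. Dominated convergence in the inversion formula shows that the kernel of $K$ depends continuously on $p\in[0,\infty]$ in the supremum norm. The endpoints correspond to Neumann and Dirichlet conditions. We write $\rho^*=\min_{p\in[0,\infty]}\rho(p)$, and $p^*$ denotes any minimizer.

The letters $c,C$ denote positive constants, which are absolute unless stated otherwise. We write $A\asymp B$ for $cB\le A\le CB$, and $A\sim B$ for $A/B\to1$.

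Let $H^1$ be the Hardy space of the half-plane $\Re s>0$, with norm $\|h\|_1=\frac1{2\pi}\int|h(i\omega)|\,d\omega$. For $x\ge0$, let $\Gamma_x$ be the upward contour formed by the segment from $x(1-i)$ to $x(1+i)$ and the rays $\{x'(1\pm i):x'\ge x\}$. Thus $\Gamma_0$ bounds the sector $S=\{|\Im z|\le\Re z\}$. Put
\[
F(z)=e^{Tz^2}\Phi(z),\qquad \ell(h)=\frac1{2\pi i}\int_{\Gamma_x}F(z)h(z^2)\,2z\,dz .
\]

\begin{lemma}\label{lem:dual}
The functional $\ell$ on $H^1$ does not depend on $x$, its norm is $\rho(p)$, and
\begin{equation}\label{eq:carleson}
\int_{\Gamma_x}|h(z^2)\,2z|\,|dz|\le C\|h\|_1 .
\end{equation}
In particular, $\rho(p)\le C\sup_{\Gamma_x}|F|$. Moreover, if $\chi$ is rational, has no pole in $S$ and is $O(|z|^{-2})$ at infinity, then
\begin{equation}\label{eq:test}
\Bigl|\int_{\Gamma_0}F\chi\,dz\Bigr|\le\rho(p)\int_{\Gamma_0}|\chi|\,|dz| .
\end{equation}
\end{lemma}

\begin{proof}
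The map $s=z^2$ sends the rays into the imaginary axis. It sends the segment to a graph over this axis with slope at most one. Hence \eqref{eq:carleson} follows from Carleson's embedding theorem \cite[Chapter II]{Garnett}. Independence of $x$ follows from Cauchy's theorem, first for $h(\cdot+\epsilon)$ and then by density. For $f,g\in L^2(0,\infty)$, Laplace inversion gives
\[
\ell(\hat f\hat g)=\int_0^T(Kf)(t)\,g(T-t)\,dt .
\]
We have $\|\hat f\hat g\|_1\le\|f\|\|g\|$, and by the Riesz factorization \cite[Chapter II]{Garnett} every $h\in H^1$ is such a product with equality. Therefore $\|\ell\|=\|K\|$. For \eqref{eq:test}, take $h(s)=\chi(\sqrt s)/(2\sqrt s)$.
\end{proof}

We will also use the Cauchy estimates $|h^{(j)}(s)|\le j!\,\|h\|_1(\Re s)^{-1-j}$.

\begin{remark}
All our results hold unchanged for the subdomains $\Omega_i\times\R^{d-1}$ of $\R^d$. Indeed, for the tangential frequency $k$ the kernel of $K$ is multiplied by $e^{-|k|^2|t|}$, which is the Fourier transform of a probability measure. The resulting operator is an average of the unitary conjugates $e^{i\omega t}Ke^{-i\omega t}$. Its norm is thus at most $\rho(p)$, and it tends to $\rho(p)$ as $k\to0$.
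\end{remark}

\section{Convergence analysis of OSWR}
The analysis has three steps:
\begin{enumerate}
\item Locate the saddle point of $F$ that governs the kernel of $K$ at time $T$.
\item Maximize its height over all shorter windows.
\item Show that this maximum bounds $\rho(p)$ from both sides.
\end{enumerate}

\subsection{The saddle point}
We have $F(z/\delta)=e^{n\phi(z)}$, where
\begin{equation}\label{eq:phi}
\phi(z)=\frac{z^2}{\nu}-2z+2\log\frac{q-z}{q+z},\qquad
\phi'(z)=\frac2\nu\,\frac{(z-\nu)(z^2-q^2)+2q\nu}{z^2-q^2}.
\end{equation}
For $z=x+ib$ with $x>0$, put $u(x,b)=\Re\phi(z)$. Then
\[
\frac{\partial u}{\partial(b^2)}=-\frac1\nu+\frac{4qx}{|q^2-z^2|^2},
\]
so $u$ is strictly concave in $b^2$. Its maximum over $b\ge0$ is attained only at $b(x)$, the smallest $b\ge0$ such that
\begin{equation}\label{eq:ridge}
|q^2-z^2|^2\ge4q\nu x .
\end{equation}
We call the continuous curve $x\mapsto x+ib(x)$ the \emph{ridge}, and define
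\[
U(x)=u(x,b(x)),\qquad \psi(\nu,q)=\min_{x>0}U(x).
\]

\begin{lemma}\label{lem:saddle}
The minimum is attained at a unique $x_*$, and $\psi\le-\nu$. The point $z_*=x_*+ib_*$, with $b_*=b(x_*)$, is a zero of $\phi'$ and depends continuously on $(\nu,q)$. A zero of $\phi'$ with positive real part equals $z_*$ if it has positive imaginary part, or if it is real with $\phi''>0$. Finally, $\psi$ is $C^1$, with
\begin{equation}\label{eq:dpsi}
\partial_\nu\psi=-\frac{\Re z_*^2}{\nu^2},\qquad
\partial_q\psi=\Re\frac{4z_*}{q^2-z_*^2}=\frac2q\Re\Bigl(\frac{z_*^2}\nu-z_*\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The three lines theorem for $e^\phi$ shows that $U$ is convex. From $u(x,0)\le U(x)\le x^2/\nu-2x$ we get $U(0+)=0$, $U(\nu)\le-\nu$ and $U(\infty)=\infty$. Since the maximizer $b(x)$ is unique, $U$ is $C^1$ with $U'=u_x$. Also $u_b=0$ on the ridge. Hence the minimizers of $U$ correspond to the zeros of $\phi'$ on the ridge. These are finitely many, so by convexity there is exactly one, and it is continuous in the parameters.

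A zero of $\phi'$ with $b>0$ has $\partial u/\partial(b^2)=0$. A real zero with $\phi''>0$ has $\partial u/\partial(b^2)=-\phi''/2<0$. In both cases it lies on the ridge. Since both optimizers are unique, we may differentiate $\psi$ with $z_*$ held fixed. Together with $\phi'(z_*)=0$, this gives \eqref{eq:dpsi}.
\end{proof}

Thus $\psi=\Re\phi(z_*)$ is obtained by solving a cubic equation.

\subsection{Maximizing over shorter windows}
Shortening the window increases $\nu$, so we define
\[
\Psi(\nu,q)=\max_{\nu'\ge\nu}\psi(\nu',q).
\]
The maximum exists and is continuous, because $\psi(\nu',q)\le-\nu'$. To compute it, consider $V(x)=u(x,x)$, which does not depend on $\nu$:
\[
V(x)=-2x+\log\frac{q^2-2qx+2x^2}{q^2+2qx+2x^2},\qquad
V'(x)=-2\,\frac{4x^4-4qx^2+q^4+2q^3}{q^4+4x^4}.
\]
Let $q_1=\sqrt2-1$. For $q>q_1$ we have $V'<0$. For $q\le q_1$ the zeros of $V'$ are
\[
x_\pm=\Bigl(\frac q2\bigl(1\pm\sqrt{1-2q-q^2}\bigr)\Bigr)^{1/2},
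\]
and $V$ increases only between them. In this case we set
\begin{equation}\label{eq:gamma}
\gamma(q)=-V(x_+),\qquad \nu_\pm(q)=x_\pm-\frac{q^2}{2x_\pm}.
\end{equation}

\begin{lemma}\label{lem:Psi}
We have
\[
\Psi(\nu,q)=\begin{cases}\max\{\psi(\nu,q),-\gamma(q)\},& q\le q_1\text{ and }\nu\le\nu_+(q),\\ \psi(\nu,q),&\text{otherwise.}\end{cases}
\]
For $q\ge q_1$, $\psi$ is strictly decreasing in $\nu$. For $q\le q_1$ we have $\psi(\nu_+,q)=-\gamma(q)$. Moreover, $\gamma'(q)=2x_+/q$ on $(0,q_1)$, and $\gamma(q)\sim4\sqrt q$ as $q\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:dpsi}, $\partial_\nu\psi=0$ if and only if $z_*=x(1+i)$ for some $x$. By Lemma \ref{lem:saddle}, this is equivalent to $V'(x)=0$ and $u_b(x,x)=0$. These conditions say that $x=x_\pm$ and $\nu=(q^4+4x^4)/(4qx)=\nu_\pm$. The critical points of $\psi(\cdot,q)$ are therefore $\nu_-\le\nu_+$, with values $V(x_-)\le V(x_+)$. This gives the formula for $\Psi$.

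For $q>q_1$ there is no critical point, so $\psi$ is strictly decreasing in $\nu$. At $q=q_1$ it is nonincreasing by continuity, and strictly decreasing because it has only one critical point. Next, $\gamma'=-\partial_qV(x_+)=2x_+/q$ by the last identity in \eqref{eq:dpsi} at $\nu=\nu_+$. Finally, $x_+\sim\sqrt q$ gives $\gamma\sim2x_++2q/x_+\sim4\sqrt q$.
\end{proof}

\subsection{Upper and lower bounds}

\begin{theorem}\label{thm:twosided}
There are absolute constants $c,C>0$ such that, for all $n\ge1$ and $\delta,T,p>0$,
\[
\frac{c}{1+N}\,e^{-N}\le\rho(p)\le C\,e^{-N},\qquad N=-n\Psi(\nu,\delta p).
\]
\end{theorem}

Theorem \ref{thm:main}(iii) will show that the order of the factor $1/(1+N)$ is optimal.

\begin{proof}[Proof of the upper bound]
Let $\delta=1$. On the segment of $\Gamma_{x_*}$ we have $u\le\psi\le\Psi$. For every $\nu'\ge\nu$, the definition of the ridge gives
\[
V(x_*(\nu'))\le\psi(\nu',q)\le\Psi(\nu,q).
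\]
Since $\psi(\nu',q)\to-\infty$ as $\nu'\to\infty$, this forces $x_*(\nu')\to\infty$. By continuity, $x_*(\nu')$ takes every value in $[x_*(\nu),\infty)$. Hence $u\le\Psi$ on the rays too, and Lemma \ref{lem:dual} applies.
\end{proof}

Since $\rho$ is nondecreasing in $T$, it suffices to prove the lower bound with $N=-n\psi(\nu,q)$. We use this value of $N$ for the rest of the section. We set $T=1$ and return to the variable $z=x+ib$ of $F$, still writing $b(x)$ for the rescaled ridge. On the ridge, $|F|\ge e^{-N}$. Put
\[
\sigma=\sqrt{1+N},\qquad x_1=\frac\sigma{600},\qquad z_1=x_1+i\max\{2x_1,b(x_1)\},\qquad\Theta(z)=\frac{p^2+|z|^2}{|p^2-z^2|}\ge1 .
\]
Let $\Sigma$ be the path that descends vertically from $z_1$ to the ridge and then follows the ridge to the right. It starts at distance at least $c\sigma$ from $S$, and by \eqref{eq:ridge} it eventually runs along the real axis. The following estimates are proved in Appendix \ref{app}.

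\begin{lemma}\label{lem:path}
The path $\Sigma$ is locally rectifiable. On it we have $|z|\le Cx$ and $|p^2-z^2|^2\ge\max\{4npx,c\}$. Moreover,
\[
\frac{\Theta(z_1)}{|F(z_1)|}+\sigma\int_\Sigma\Bigl(\frac x\sigma\Bigr)^4\frac{\Theta(z)}{|F(z)|}\,|dz|\le C\sigma^2e^{N}.
\]
\end{lemma}

\begin{proof}[Proof of the lower bound]
Let $G(z)=(p^2-z^2)/(\sigma+z)^4$ and $W=FG$. The logarithmic derivative of $W$ is the rational function
\[
L(z)=2z-2n\delta-\frac{4np+2z}{p^2-z^2}-\frac4{\sigma+z}.
\]
Define
\[
Y(z)=\frac1{2\pi i}\int_{\Gamma_0}\frac{W(\zeta)}{\zeta-z}\,d\zeta\quad(z\notin S),\qquad
E(z)=\frac1{2\pi i}\int_{\Gamma_0}W(\zeta)\,\frac{L(\zeta)-L(z)}{\zeta-z}\,d\zeta .
\]
The function $E$ is rational. Moving the contour to $\Gamma_x$ with $x$ large continues $Y$ to an entire function. In the interior of $S$, this continuation equals the integral over $\Gamma_0$ plus $W(z)$. Since $|W(x)|\to\infty$, we get $Y(x)/W(x)\to1$ as $x\to+\infty$.

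Integration by parts gives $Y'-LY=E$ outside $S$, and hence everywhere by continuation. Thus $(Y/W)'=E/W$. As $W$ has no zero on $\Sigma$, we obtain
\begin{equation}\label{eq:pairing}
1=\frac{Y(z_1)}{W(z_1)}+\int_\Sigma\frac{E(z)}{W(z)}\,dz .
\end{equation}

We now bound the right-hand side by a multiple of $\rho(p)$. We have $E(z)/G(z)=\frac1{2\pi i}\int_{\Gamma_0}F\chi_z\,d\zeta$, where
\[
\chi_z(\zeta)=\frac{(\sigma+z)^4}{(\sigma+\zeta)^4}\left[\frac{p^2-\zeta^2}{p^2-z^2}\Bigl(2+\frac4{(\sigma+z)(\sigma+\zeta)}\Bigr)-\frac{4np(z+\zeta)+2(p^2+z\zeta)}{(p^2-z^2)^2}\right].
\]
Let $z\in\Sigma$, $\zeta\in\Gamma_0$ and $R=1+|\zeta|/\sigma$. From $x\ge\sigma/600$ and Lemma \ref{lem:path},
\[
\frac{|p^2-\zeta^2|}{|p^2-z^2|}\le C\Theta R^2,\qquad
\frac{4np|z+\zeta|}{|p^2-z^2|^2}\le\frac{|z|+|\zeta|}{x}\le CR,\qquad
\frac{|p^2+z\zeta|}{|p^2-z^2|^2}\le C\Theta R .
\]
Hence $|\chi_z|\le C(x/\sigma)^4\Theta R^{-2}$, and \eqref{eq:test} gives
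\[
|E(z)/G(z)|\le C\rho(p)\,\sigma(x/\sigma)^4\Theta(z).
\]
Similarly, the function $G(\zeta)/(G(z_1)(\zeta-z_1))$ has no pole in $S$ and is bounded on $\Gamma_0$ by $C\Theta(z_1)\sigma^{-1}R^{-2}$. Thus $|Y(z_1)/G(z_1)|\le C\rho(p)\Theta(z_1)$. Inserting both bounds into \eqref{eq:pairing} and using Lemma \ref{lem:path} gives $1\le C\rho(p)\sigma^2e^N$.
\end{proof}

\section{Optimizing the Robin parameter}
We first describe the minimum of the exponent. Let $Q(\nu)$ be the positive root of
\begin{equation}\label{eq:quartic}
q^4=\nu^2(q+1)(q+2),
\end{equation}
which is unique and increases with $\nu$, and put
\[
\lambda(q)=q\sqrt{\frac{q+1}{q+2}}+2\log\bigl(\sqrt{q+1}+\sqrt{q+2}\bigr).
\]

\begin{theorem}\label{thm:rate}
The equation $\gamma(q)=\lambda(q)$ has a unique solution $q_c\approx0.334$ in $(0,q_1]$. Define $\nu_c\approx0.063$ by $Q(\nu_c)=q_c$. For each $\nu>0$, the function $\Psi(\nu,\cdot)$ decreases strictly up to a point $P=P(\nu)$ and increases strictly afterwards. With $\Lambda(\nu)=-\Psi(\nu,P)$, the following hold.
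\begin{itemize}
\item If $\nu\ge\nu_c$, then $P=Q(\nu)$ and $\Lambda=\lambda(P)$.
\item If $\nu<\nu_c$, then $P$ is the unique solution in $(Q(\nu),q_1)$ of $\psi(\nu,P)=-\gamma(P)$, and $\Lambda=\gamma(P)$.
\end{itemize}
As $\nu\to0$, we have $P\sim\nu^{2/5}$ and $\Lambda\sim4\nu^{1/5}$. As $\nu\to\infty$,
\begin{equation}\label{eq:Lambdalarge}
P=\nu+\tfrac32+O(\nu^{-1}),\qquad\Lambda=\nu+\log(4e\nu)+\tfrac3{2\nu}+O(\nu^{-2}).
\end{equation}
\end{theorem}

For small $\nu$ we need two more quantities, which do not depend on $n$, $\delta$ or $T$. Let $K_a$ be the convolution operator on $L^2(0,1)$ with symbol $e^{-a\sqrt s}$, which is the error operator of classical SWR. Put
\[
D(a)=-\log\|K_a\|,\qquad \mu=\inf_{\|f\|_{L^2(0,1)}=1}\mathcal E(f),\qquad \mathcal E(f)=\frac1{2\pi}\int_\R\sqrt{|\omega|/2}\;|\hat f(i\omega)|^2d\omega .
\]
By dilation and mollification, the infimum may be taken over $C_c^\infty(0,1)$. By scaling, $\mu$ is the first eigenvalue of $(-d^2/dt^2)^{1/4}$ on $(-1,1)$ with zero exterior condition, so $\mu\approx0.970$ \cite{Kw}. Lemma \ref{lem:D} will show that $D$ increases continuously from $0$ to $\infty$.

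We can now state the main theorem. Limits are taken along arbitrary sequences of triples $(n,\delta,T)$.

\begin{theorem}\label{thm:main}
Let $\rho^*$ be the smallest $n$-step contraction factor of alternating OSWR, let $p^*$ be any Robin parameter attaining it, and let $\nu=n\delta^2/T$.
\begin{enumerate}
\item[(i)] For all $n\ge1$ and $\delta,T>0$,
\[
\frac{c\,e^{-n\Lambda(\nu)}}{1+n\Lambda(\nu)}\le\rho^*\le\rho\bigl(P(\nu)/\delta\bigr)\le Ce^{-n\Lambda(\nu)} .
\]
If $n\Lambda(\nu)\to\infty$, then $p^*\sim P(\nu)/\delta$.
\item[(ii)] Fix $\nu_0>\nu_c$. As $n\to\infty$, uniformly for $\nu\ge\nu_0$,
\[
p^*=\frac{P}\delta+o\bigl(T^{-1/2}\bigr),\qquad
\rho^*\sim\Bigl(\frac{P+1}{4P+5}\Bigr)^{1/4}\frac{e^{-n\lambda(P)}}{\sqrt{\pi n\nu(P+2)}} .
\]
\item[(iii)] Fix $n$, and let $\xi_n$ be the smallest positive zero of the Hermite polynomial $H_{2n}$. As $\nu\to\infty$,
\[
\Bigl|p^*-\frac{n\delta}T\Bigr|\sim\frac{\xi_n}{\sqrt T},\qquad
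\rho^*\sim\frac{|H_{2n}'(\xi_n)|}{4\sqrt\pi}\,\frac{e^{-n\nu}}{n\nu\,(16n\nu)^n} .
\]
\item[(iv)] Let $a>0$ solve $aD(a)^2=64n^3\delta/\sqrt T$. As $\nu\to0$, uniformly in $n$,
\[
p^*\sim\frac{4n}{a\sqrt T},\qquad-\log\rho^*\sim D(a).
\]
In particular, as $\nu\to0$,
\begin{align*}
p^*&\sim\Bigl(\frac{\mu^2}{\delta T}\Bigr)^{1/3},&-\log\rho^*&\sim4\mu^{1/3}n\Bigl(\frac{\delta^2}T\Bigr)^{1/6}&&\text{if }n^6\delta^2/T\to0,\\
p^*&\sim\Bigl(\frac{n^2}{\delta T^2}\Bigr)^{1/5},&-\log\rho^*&\sim4n^{6/5}\Bigl(\frac{\delta^2}T\Bigr)^{1/5}&&\text{if }n^6\delta^2/T\to\infty .
\end{align*}
\end{enumerate}
\end{theorem}

Since $\Lambda(\nu)\ge\nu$, parts (i) and (iv) give $p^*$ and $\log\rho^*$ to leading order whenever $n\to\infty$, $\delta^2/T\to0$ or $\delta^2/T\to\infty$. The next subsections prove the two theorems.

\subsection{Minimizing the exponent}

\begin{lemma}\label{lem:quartic}
The function $\psi(\nu,\cdot)$ decreases strictly up to $Q(\nu)$ and increases strictly afterwards. At $q=Q(\nu)$,
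\begin{equation}\label{eq:atQ}
z_*=q\,\frac{\sqrt{q+1}+i}{\sqrt{q+2}},\qquad\Re z_*^2=\nu x_*,\qquad\psi=-\lambda(q),\qquad|\phi''(z_*)|=\frac2\nu\sqrt{\frac{4q+5}{q+1}},
\end{equation}
and $\partial_q^2\psi\ge1/(4q)$.
\end{lemma}

\begin{proof}
The cubic in \eqref{eq:phi} has a root $-v<-q$. Its other two roots have sum $2x$, where $x:=(\nu+v)/2$, and product $2xv-q^2=q\nu(q+2)/v$. Put $y=qx/\nu$ and $t=\sqrt{1+1/y}$. The equation $(v+\nu)(v^2-q^2)=2q\nu$ says that $v=qt$. Hence $y$ is the unique positive solution of
\begin{equation}\label{eq:y}
2y=q+\frac{q^2}\nu\sqrt{1+1/y}.
\end{equation}
If $z_*$ is real, then $\partial_q\psi\ne0$ by \eqref{eq:dpsi}. Otherwise $x_*=x$ and $|z_*|^2=2xv-q^2$. Then $\Re z_*^2-\nu x=q^2-xv$, and \eqref{eq:dpsi} and \eqref{eq:y} give
\[
\partial_q\psi=\frac{2(y-q-1)}{qt}.
\]
By \eqref{eq:y}, $y=q+1$ holds exactly when $q=Q(\nu)$. At this value $x=q/t$, and the two roots have product $q^2>x^2$. They are therefore not real, and $z_*$ is as in \eqref{eq:atQ}. The formulas for $\Re z_*^2$ and $\psi$ follow by substitution. The formula for $\phi''$ follows from
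\[
\phi''(z_*)=\frac{4ib_*(z_*+v)}{\nu(z_*^2-q^2)},\qquad|z_*^2-q^2|=2qb_*,\qquad|z_*+v|^2=q^2(3+t^2).
\]
Differentiating \eqref{eq:y} at $q=Q(\nu)$ gives
\[
\partial_qy=\frac{3+4/q}{2+1/(2q+2)}\ge\frac65,
\]
so $\partial_q^2\psi\ge2/(5qt)\ge1/(4q)$. Thus the continuous function $\partial_q\psi$ has exactly one zero, where it changes from negative to positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $q'<q<q''$. Applying Lemma \ref{lem:quartic} at a value $\nu'$ that attains $\Psi(\nu,q)$ gives $\Psi(\nu,q)<\max\{\Psi(\nu,q'),\Psi(\nu,q'')\}$. It is therefore enough to find a local minimizer $P$.

Suppose that $Q(\nu)\le q\le q_1$. Since $x_+\ge\sqrt{q/2}$ and $q<1/2$,
\[
\nu_+(q)\ge(1-q)\sqrt{q/2}>q^2/\sqrt2\ge\nu .
\]
Lemma \ref{lem:Psi} then gives, whenever $Q(\nu)\le q_1$,
\begin{equation}\label{eq:twobranches}
\Psi(\nu,\cdot)=\max\{\psi(\nu,\cdot),-\gamma\}\ \text{ on }[Q(\nu),q_1],\qquad\psi(\nu,q_1)>-\gamma(q_1).
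\end{equation}
Choosing $\nu$ with $Q(\nu)=q_1$ shows that $\gamma(q_1)>\lambda(q_1)$. On the other hand, $\gamma(0+)=0<\lambda(0)$. On $(0,q_1)$,
\[
\lambda'=\frac{q+2+q/(2q+4)}{\sqrt{(q+1)(q+2)}}<2<\sqrt{2/q}\le\gamma' .
\]
So $q_c$ exists and is unique, and $\gamma-\lambda$ has the sign of $q-q_c$.

If $\nu\ge\nu_c$, it follows that $\Psi=\psi$ at $Q(\nu)$. Since $\Psi\ge\psi$ everywhere, $P=Q(\nu)$. If $\nu<\nu_c$, then $\psi+\gamma$ increases strictly on $[Q(\nu),q_1]$ from a negative to a positive value. By \eqref{eq:twobranches}, its zero is a local minimizer of $\Psi$.

Now let $\nu\to0$ and $q=\kappa\nu^{2/5}$ with $\kappa>0$ fixed. Then $\nu/q^2\to0$, and $(q^2/\nu)\,\phi(\xi\nu/q)\to\xi^2-4\xi$ locally uniformly in $\xi$, together with all derivatives. By Lemma \ref{lem:saddle}, $z_*\sim2\nu/q$ and $\psi\sim-4\nu/q^2$. Since $Q(\nu)\asymp\nu^{1/2}$, \eqref{eq:twobranches} applies and yields
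\begin{equation}\label{eq:profile}
-\nu^{-1/5}\,\Psi(\nu,\kappa\nu^{2/5})\to4\min\{\kappa^{-2},\kappa^{1/2}\}.
\end{equation}
The limit has a strict maximum at $\kappa=1$. Hence $P\sim\nu^{2/5}$ and $\Lambda=\gamma(P)\sim4\nu^{1/5}$.

As $\nu\to\infty$, expanding \eqref{eq:quartic} gives the formula for $P$, and then $\lambda(P)=\nu+\log(4e\nu)+o(1)$. By \eqref{eq:dpsi} and \eqref{eq:atQ},
\[
\Lambda'=x_*/\nu=1+1/P=1+\nu^{-1}-\tfrac32\nu^{-2}+O(\nu^{-3}).
\]
Integrating gives \eqref{eq:Lambdalarge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The inequalities follow from Theorems \ref{thm:twosided} and \ref{thm:rate}. For the last claim we may pass to a subsequence on which $\nu$ has a limit in $[0,\infty]$. If the limit is infinite, the claim follows from (ii) and (iii), whose proofs do not use it.

Otherwise, fix $\kappa>1$. There is $\eta>0$ such that eventually $\Psi(\nu,q)\ge-(1-\eta)\Lambda$ for all $q\notin(P/\kappa,\kappa P)$. This follows from the monotonicity on each side of $P$, together with continuity if the limit is positive and with \eqref{eq:profile} if it is zero. For these $q$, Theorem \ref{thm:twosided} gives $\rho\ge ce^{-(1-\eta)n\Lambda}/(1+n\Lambda)$. This exceeds $Ce^{-n\Lambda}$ once $n\Lambda$ is large.
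\end{proof}

\subsection{Many iterations}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $\delta=1$, and allow constants to depend on $\nu_0$. With $\epsilon=\nu^{-1/2}$, $z=\nu+\sqrt\nu\,w$ and $q=\nu+\sqrt\nu\,\theta$, we have
\[
\phi(z)+\nu+\log\nu=w^2+2\log\frac{\theta-w}{2+\epsilon(\theta+w)} .
\]
The right-hand side is analytic up to $\epsilon=0$. At $q=P$, \eqref{eq:atQ} shows that $(\theta,w_*)\to(0,i)$ as $\epsilon\to0$, and that the saddle point $w_*$ is nondegenerate for all $\epsilon$ in the compact interval $[0,\nu_0^{-1/2}]$. Hence there is $\kappa>0$ such that $w_*$ is smooth in $(\theta,\epsilon)$ for
\[
q\in I=[P-\kappa\sqrt\nu,\;P+\kappa\sqrt\nu].
\]
If $\kappa$ is small, Lemma \ref{lem:quartic} gives, uniformly on $I$,
\begin{gather}
x_*\asymp|z_*|\asymp x_*-b_*\asymp\nu,\qquad b_*\asymp\sqrt\nu,\qquad\psi(\nu,q)+\Lambda\asymp(q-P)^2/\nu,\label{eq:sizes}\\
\frac d{dq}\Im\phi(z_*)=\frac{2b_*(2x_*-\nu)}{q\nu}\asymp\nu^{-1/2}.\label{eq:phase}
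\end{gather}
The maximum of $u(x_*,\cdot)$ is uniformly nondegenerate in the rescaled variable, and $u$ is concave in $b^2$. Therefore
\begin{equation}\label{eq:gauss}
u(x_*,b)\le\psi-c(b-b_*)^2/\nu\qquad(b\ge0).
\end{equation}

\emph{Reduction to rank two.} Put $b_1=(b_*+x_*)/2$, $s_*=z_*^2$ and $r_*=\Re s_*$. On the rays of $\Gamma_{x_*}$ we have $u\le\max\{V(x_*),-\gamma(q)\}$, where the second entry occurs only if $q\le q_1$. In that case $\nu$ is bounded, and we know that $\gamma>\lambda$ on $(q_c,q_1]$. After decreasing $\kappa$, we thus have $u\le\psi-c\nu$ on the whole part $|b|\ge b_1$ of $\Gamma_{x_*}$. For $\|h\|_1\le1$, this part contributes $O(e^{n\psi-cn\nu})$ to $\ell(h)$, by \eqref{eq:carleson}.

For $0\le b\le b_1$ we have $\Re z^2\ge c\nu^2$, so $|h(z^2)-h(s_*)|\le C\nu^{-3}|b-b_*|$. Using \eqref{eq:gauss} and conjugate symmetry, we get
\[
\ell(h)=Ah(s_*)+\bar Ah(\bar s_*)+O\Bigl(\frac{e^{n\psi}}{n\nu}\Bigr),\qquad A=\frac1\pi\int_0^{b_1}e^{n\phi(x_*+ib)}(x_*+ib)\,db .
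\]
Laplace's method in the variable $w$, with the majorant \eqref{eq:gauss}, gives uniformly on $I$
\[
A=(1+o(1))\,z_*\Bigl(\frac{2}{\pi n\phi''(z_*)}\Bigr)^{1/2}e^{n\phi(z_*)}.
\]
Writing $h=\hat f\hat g$, we see that the norm of $h\mapsto Ah(s_*)+\bar Ah(\bar s_*)$ is that of the self-adjoint operator on $L^2(0,\infty)$ with kernel $2\Re(Ae^{-s_*(t+t')})$. On the span of $e^{-s_*t}$ and $e^{-\bar s_*t}$, which is its range, this operator has trace $\Re(A/s_*)$ and determinant $\frac14|A|^2(|s_*|^{-2}-r_*^{-2})$. Its norm is at least the square root of the modulus of the determinant, with equality when the trace vanishes. Consequently, for $q\in I$,
\begin{equation}\label{eq:ranktwo}
\rho(q)\ge(1+o(1))\,\frac{B(q)}{\sqrt n}\,e^{n\psi(\nu,q)},\qquad B(q)=\frac{x_*b_*}{r_*|z_*|}\Bigl(\frac2{\pi|\phi''(z_*)|}\Bigr)^{1/2},
\end{equation}
with asymptotic equality when $\Re(A/s_*)=0$. Here $\nu B$ is a positive continuous function of $(\theta,\epsilon)$, also at $\epsilon=0$, which is why the error term above could be absorbed.

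\emph{Optimization.} The number $A/s_*$ is continuous in $q$, and its argument is $n\Im\phi(z_*)+O(1)$. By \eqref{eq:phase}, the trace vanishes at some $q$ with $|q-P|\le C\sqrt\nu/n$. With \eqref{eq:sizes}, this gives
\begin{equation}\label{eq:upperii}
\rho^*\le(1+o(1))\,B(P)\,n^{-1/2}e^{-n\Lambda}.
\end{equation}
For $q\notin I$ we have $\Psi\ge\psi\ge-\Lambda+c$. Theorem \ref{thm:twosided} then gives $\rho(q)\ge ce^{cn-n\Lambda}/(n\nu)$, which exceeds \eqref{eq:upperii} for large $n$. So $p^*\in I$.

Comparing \eqref{eq:ranktwo} with \eqref{eq:upperii} now shows that $n(p^*-P)^2/\nu$ is bounded, and hence that $B(p^*)\sim B(P)$. A second comparison gives $n(p^*-P)^2/\nu\to0$ and asymptotic equality in \eqref{eq:upperii}. It remains to note that $\nu/n=1/T$ and to evaluate $B(P)$ by \eqref{eq:atQ}.
\end{proof}

\subsection{Short time windows}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
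Let $T=1$, and allow constants to depend on $n$. Put $m=2n$, $H=H_m$, $z_0=n\delta\to\infty$, $r=z_0^2=n\nu$ and $\xi=p-z_0$. Let $\|h\|_1\le1$. On the part $|b|\ge z_0/2$ of $\Gamma_{z_0}$ we have $|F|\le e^{-5r/4}$. Therefore
\[
\ell(h)=\frac{e^{-r}}{\pi(p+z_0)^m}\int_{-z_0/2}^{z_0/2}e^{-b^2}(\xi-ib)^mJ(z_0+ib)\,db+O(e^{-5r/4}),
\]
where $J(z)=zh(z^2)(p+z_0)^m/(p+z)^m$. On the remaining segment, the Cauchy estimates give $|J^{(j)}|\le Cz_0^{-1-j}$ for $j\le2$, uniformly in $p$. We expand $J$ to first order and use
\[
\int_\R e^{-b^2}(\xi-ib)^m\,db=\frac{\sqrt\pi}{2^m}H(\xi),\qquad\int_\R ib\,e^{-b^2}(\xi-ib)^m\,db=\frac{\sqrt\pi}{2^{m+1}}H'(\xi).
\]
The exponentially small terms can be absorbed in the remainder, because
\begin{equation}\label{eq:ratio}
\frac{1+|\xi|}{p+z_0}\ge\frac1{2z_0}.
\end{equation}
We obtain, uniformly in $p\ge0$,
\[
\ell(h)=\frac{e^{-r}}{\sqrt\pi\,2^m(p+z_0)^m}\Bigl[\alpha h(r)+\beta rh'(r)+O\bigl((1+|\xi|)^mz_0^{-3}\bigr)\Bigr],
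\]
where $\beta=H'(\xi)$ and $\alpha=z_0H(\xi)+\frac12\bigl(1-\frac{mz_0}{p+z_0}\bigr)H'(\xi)$.

The functional $\alpha h(r)+\beta rh'(r)$ corresponds to the kernel $(\alpha-\beta r(t+t'))e^{-r(t+t')}$. In the orthonormal system $\sqrt{2r}\,e^{-rt}$, $\sqrt{2r}\,(1-2rt)e^{-rt}$, its matrix is
\[
\frac1{2r}\begin{pmatrix}\alpha-\beta&\beta/2\\ \beta/2&0\end{pmatrix}.
\]
Taking its norm, we find
\[
\rho(p)=\frac{e^{-r}}{4\sqrt\pi\,r\,2^m(p+z_0)^m}\Bigl[|\alpha-\beta|+\sqrt{(\alpha-\beta)^2+\beta^2}+O\bigl((1+|\xi|)^mz_0^{-1}\bigr)\Bigr].
\]
Let $M=e^{-r}/(4\sqrt\pi\,r(4z_0)^m)$. Since $\xi_n$ is a simple zero of $H$, the quantity $\alpha-\beta$ vanishes at some $\xi=\xi_n+O(1/z_0)$. Hence $\rho^*\le(1+o(1))|H'(\xi_n)|M$.

If $\xi$ keeps a fixed distance from the zeros of $H$, the bracket is at least $cz_0(1+|\xi|)^m$, so $\rho\ge cz_0M$ by \eqref{eq:ratio}. Thus $p^*-z_0$ approaches the set of zeros. Along a subsequence on which it tends to the zero $\xi'$, we have $\rho^*\ge(1+o(1))|H'(\xi')|M$. Finally, Hermite's equation gives $(H'^2+2mH^2)'=4\xi H'^2$. So $|H'(\xi')|$ increases strictly with $|\xi'|$, which forces $\xi'=\pm\xi_n$.
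\end{proof}

\subsection{Small overlaps and long time windows}
When $\nu$ is small, $K$ acts like classical SWR on low frequencies and like a constant on high-frequency wave packets. The next lemma shows that its norm is asymptotically at most the larger of these two contributions.

\begin{lemma}\label{lem:split}
Let $a_j>0$ converge to $a_\infty<\infty$. Put $d_j=D(a_j)$ if $a_\infty>0$, and $d_j=\mu a_j$ if $a_\infty=0$. Let $B_j$ be convolution operators on $L^2(0,1)$ whose symbols $\beta_j$ are holomorphic and bounded by one for $\Re s>0$. Assume that
\[
\beta_j(i\omega)=e^{-a_j\sqrt{i\omega}}+o(a_j)\ \text{ locally uniformly},\qquad\sup_{|\omega|\ge\omega_1}|\beta_j(i\omega)|\le e^{-d_j}+o(a_j)
\]
for some fixed $\omega_1$. Then $\|B_j\|\le e^{-d_j}+o(a_j)$.
\end{lemma}

\begin{proof}
Take unit vectors $f_j$ with $\|B_jf_j\|\ge\|B_j\|-o(a_j)$. We may assume that $f_j\rightharpoonup f$. Then $\hat f_j(i\omega)\to\hat f(i\omega)$ pointwise and boundedly.

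Let $a_\infty>0$. The symbol $e^{-a\sqrt s}$ is continuous in $a>0$ in the supremum norm, so $d_j\to D(a_\infty)$. By Plancherel's theorem, $B_j\to K_{a_\infty}$ strongly, and likewise for the adjoints. Hence
\[
\|B_jf_j\|^2=\|K_{a_\infty}f\|^2+\|B_j(f_j-f)\|^2+o(1).
\]
The energy of $f_j-f$ in $|\omega|\le\omega_1$ tends to zero. The right-hand side is thus at most $e^{-2d_j}(\|f\|^2+\|f_j-f\|^2)+o(1)=e^{-2d_j}+o(1)$.

Let $a_\infty=0$. Plancherel's theorem gives $1-\|B_jf_j\|^2\ge\frac1{2\pi}\int(1-|\beta_j|^2)|\hat f_j|^2d\omega$. Splitting the integral at any $\omega_2\ge\omega_1$, we get
\[
\liminf_j\frac{1-\|B_j\|^2}{2a_j}\ge\frac1{2\pi}\int_{|\omega|\le\omega_2}\sqrt{|\omega|/2}\;|\hat f|^2d\omega+\mu(1-\|f\|^2).
\]
As $\omega_2\to\infty$, the right-hand side tends to $\mathcal E(f)+\mu(1-\|f\|^2)\ge\mu$.
\end{proof}

\begin{lemma}\label{lem:D}
The function $D$ is continuous, superadditive and strictly increasing on $[0,\infty)$. It satisfies $D(a)\sim\mu a$ as $a\to0$ and $D(a)\sim a^2/4$ as $a\to\infty$.
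\end{lemma}

\begin{proof}
Exponential weighting gives $\|K_a\|\le\min_{r\ge0}e^{r-a\sqrt r}=e^{-a^2/4}$, see \cite[Section 2]{AGK}. Conversely, $\|K_a\|\ge\langle K_a1,1\rangle=\int_0^1\operatorname{erfc}(a/(2\sqrt t))\,dt$. These bounds prove the claim at infinity. The identity $K_{a+a'}=K_aK_{a'}$ gives superadditivity, and hence strict monotonicity. Continuity for $a>0$ was noted in the previous proof.

For a unit vector $f\in C_c^\infty(0,1)$, Plancherel's theorem gives
\begin{equation}\label{eq:firstorder}
\Re\langle K_af,f\rangle=1-a\mathcal E(f)+O(a^2).
\end{equation}
So $\limsup_{a\to0}D(a)/a\le\mu$. Lemma \ref{lem:split} with $B_j=K_{a_j}$ and $\omega_1=2\mu^2$ gives $\liminf_{a\to0}D(a)/a\ge\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
Let $T=1$, so that $\delta\to0$. By Lemma \ref{lem:D},
\[
a\sim4n(\delta/\mu^2)^{1/3}\ \text{ if }n^3\delta\to0,\qquad a\sim4(n^3\delta)^{1/5}\ \text{ if }n^3\delta\to\infty .
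\]
The two special cases therefore follow from the general statement. If $n^3\delta\to\infty$, then $n\Lambda\sim4(n^3\delta)^{2/5}\to\infty$, and the statement follows from (i) and Theorem \ref{thm:rate}.

Passing to subsequences, we may thus assume that $a$ has a finite limit, on which constants may depend. Put $p_0=4n/a$. Then
\[
D(a)=4n\sqrt{\delta p_0}\asymp a\asymp n\delta^{1/3},\qquad p_0\asymp\delta^{-1/3}.
\]

\emph{Lower bound for $p\ge p_0$.} Let $a'=4n/p\le a$ and $z\in\Gamma_0$. For $|z|\le p/2$ we have $\Phi(z)=\exp(-2n\delta z-4n\artanh(z/p))$. For $|z|>p/2$ we use $|\Phi(z)-e^{-a'z}|\le2$. In both cases
\begin{equation}\label{eq:low}
|\Phi(z)-e^{-a'z}|\le2n\delta|z|+Cn|z|^3/p^3\le Ca\,\delta^{2/3}(|z|+|z|^3).
\end{equation}
Hence $\|Kf-K_{a'}f\|=o(a)$ for each $f\in C_c^\infty(0,1)$. It follows that, uniformly for $p\ge p_0$,
\begin{equation}\label{eq:lowLF}
\rho(p)\ge e^{-D(4n/p)}-o(a).
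\end{equation}
Indeed, if $a\to0$ we use \eqref{eq:firstorder} with $\mathcal E(f)$ close to $\mu$. Otherwise we pass to a subsequence with $a'\to a''$ and take $f$ with $\|K_{a''}f\|$ close to $\|K_{a''}\|$.

\emph{Lower bound for $p\le p_0$.} Put $x_0=\sqrt{p_0/\delta}$ and $\omega_0=2x_0^2$. Then $p_0/x_0\to0$ and $1/\omega_0\asymp\delta^{4/3}=o(a)$. For $|z|>p$ we have $\Phi(z)=\exp(-2n\delta z-4n\artanh(p/z))$, so
\[
-\log\bigl|\Phi(\sqrt{i\omega_0})\bigr|=2n\delta x_0+\frac{2np}{x_0}+o(a)=\frac{D(a)}2\Bigl(1+\frac p{p_0}\Bigr)+o(a).
\]
The same formula bounds the derivative of $\omega\mapsto\Phi(\sqrt{i\omega})$ by $C/\omega_0$ for $|\omega-\omega_0|\le\omega_0/2$. Since $|\Phi|\le1$, we get $|\Phi(\sqrt{i\omega})-\Phi(\sqrt{i\omega_0})|\le C|\omega-\omega_0|/\omega_0$ for all real $\omega$. Applying $K$ to $e^{i\omega_0t}f(t)$, with a fixed unit vector $f\in C_c^\infty(0,1)$, gives
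\begin{equation}\label{eq:lowHF}
\rho(p)\ge e^{-D(a)(1+p/p_0)/2}-o(a)\qquad(p\le p_0).
\end{equation}

\emph{Upper bound at $p_0$.} The only local maximum of $V$ on $(0,\infty)$ is $x_+$. For each fixed $\omega_1$, therefore,
\[
\sup_{|\omega|\ge\omega_1}\bigl|\Phi(\sqrt{i\omega})\bigr|\le\max\bigl\{|\Phi(\sqrt{i\omega_1})|,\;e^{-n\gamma(\delta p_0)}\bigr\}.
\]
Here $n\gamma(\delta p_0)\sim D(a)$ by Lemma \ref{lem:Psi}. By \eqref{eq:low}, the first entry is $e^{-a\sqrt{\omega_1/2}}+o(a)$. For $\omega_1$ large enough, Lemma \ref{lem:split} applies and gives $\rho(p_0)\le e^{-D(a)}+o(a)$.

Together with \eqref{eq:lowLF} and \eqref{eq:lowHF}, this proves $\rho^*=e^{-D(a)}+o(a)$, and so $-\log\rho^*\sim D(a)$. If $p/p_0$ stays away from $1$, the two lower bounds exceed this value by at least $ca$. For \eqref{eq:lowLF}, this uses $D(a)-D(a')\ge D(a-a')$. Hence $p^*\sim p_0$.
\end{proof}

\section{Comparison with the earlier formulas}
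For fixed $\delta$ and $T$ and $n\to\infty$, Theorem \ref{thm:main}(ii) and \eqref{eq:Lambdalarge} give
\[
p^*=\frac{n\delta}T+\frac3{2\delta}+o(1),\qquad
\rho^*\sim\frac{T\,e^{-3T/(2\delta^2)}}{\sqrt{2\pi}\,\delta^2\,n^{3/2}}\;e^{-n^2\delta^2/T}\Bigl(\frac{4en\delta^2}T\Bigr)^{-n}.
\]
In this limit the parameter \eqref{eq:AGKlarge} of \cite{AGK} is correct including its constant term, and the optimal error is smaller than their bound by a factor of order $n^{3/2}$. For fixed $n$ and $T\to0$, the correction to $n\delta/T$ has size $\xi_n/\sqrt T$ instead of $3/(2\delta)$. The root of \eqref{eq:quartic} gives the optimal exponent for all $\nu\ge\nu_c\approx0.063$, although it has already ceased to minimize the weighted bound at $\nu=0.5$ \cite[Table 1]{AGK}.

For $\nu\to0$, the optimum differs from \eqref{eq:AGKsmall} at leading order. If $n\gg(T/\delta^2)^{1/6}$, the optimal parameter is larger by the factor $(9/4)^{1/5}\approx1.18$, and the rate is larger by about $30\%$. If $n\ll(T/\delta^2)^{1/6}$, the rate is larger by an unbounded factor. In this range $p^*$ is independent of $n$ to leading order and has the $\delta^{-1/3}$ scaling known from Fourier analysis \cite{GH,BGH}. The eigenvalue $\mu$ takes the place of the heuristic lowest frequency.

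\section{Conclusion}
For fixed small $\delta^2/T$, the best Robin parameter passes through three phases as $n$ grows. It is essentially constant until $n$ reaches the order $(T/\delta^2)^{1/6}$, grows like $n^{2/5}$ until $n$ reaches the order $T/\delta^2$, and grows linearly afterwards. Theorem \ref{thm:main} describes these phases and both transitions, with matching lower bounds.

Our formulas for $p^*$ are asymptotic, and we have not optimized the constants $c$ and $C$. For $\nu\le\nu_c$ we have not determined the algebraic prefactor of $\rho^*$ within the range allowed by part (i). In part (iii), both signs of $p^*-n\delta/T$ give the same leading term, and we have not decided which is better. Bounded subdomains and discretized problems are not treated here.

\appendix
\section{Proof of Lemma \ref{lem:path}}\label{app}
Recall that $T=1$ and $N=-n\psi$. For $z=x+ib$ with $x>0$,
\begin{equation}\label{eq:logF}
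\log|F|=x^2-b^2-2n\delta x-n\log\frac{|p+z|^2}{|p-z|^2},\qquad
\frac{4px}{|p+z|^2}\le\log\frac{|p+z|^2}{|p-z|^2}\le\frac{4px}{|p-z|^2}.
\end{equation}
Let $\mathcal U(x)=\log|F(x+ib(x))|\ge-N$. In the present variables, \eqref{eq:ridge} reads
\begin{equation}\label{eq:ridge2}
|p^2-z^2|^2\ge4npx .
\end{equation}
This holds on and above the ridge, with equality at ridge points where $b>0$.

\emph{Geometry of the path.} From \eqref{eq:logF} we get $b(x)^2\le x^2+N$, so $|z|\le Cx$ on $\Sigma$. From $|p^2-z^2|^2\ge4px\,b^2$ and equality in \eqref{eq:ridge2} we get $b(x)^2\le n$. For fixed $b>0$, equality in \eqref{eq:ridge2} is the equation
\[
x^4+2(b^2-p^2)x^2-4npx+(b^2+p^2)^2=0,
\]
which has at most two positive roots by Descartes' rule. So $b(\cdot)$ takes each positive value at most twice, and its variation on any interval is at most twice its maximum there. In particular, $\Sigma$ is locally rectifiable.

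Let $z\in\Sigma$. If $p\le x/2$, then $|p^2-z^2|\ge\frac34x^2$. Otherwise \eqref{eq:ridge2} gives $|p^2-z^2|\ge\sqrt{2n}\,x$. Hence $|p^2-z^2|\ge c$, and
\begin{equation}\label{eq:Theta}
\Theta\le\tfrac53\ \text{ if }p\notin[x/2,2|z|],\qquad\Theta\le Cx/\sqrt n\ \text{ otherwise}.
\end{equation}
In particular, $\Theta\le Cx$ on all of $\Sigma$.

\emph{Height of the ridge.} At the ridge point with $x=\sigma$ we have $b^2\le2\sigma^2$, and so $|p+z|^2\le3(p+\sigma)^2$. Then \eqref{eq:logF} and $\mathcal U(\sigma)\ge-\sigma^2$ give
\[
2n\delta+\frac{4np}{(p+\sigma)^2}\le6\sigma .
\]
For any $x>0$, take $b=\frac12\max\{x,\sigma\}$. Then $p+\sigma\le|p-x|+4b\le5|p-z|$, and \eqref{eq:logF} gives
\[
\mathcal U(x)\ge x^2-\tfrac14\max\{x,\sigma\}^2-150\,\sigma x .
\]
Thus $\mathcal U(x_1)\ge-\sigma^2/2$, and $\mathcal U(x)\ge x^2/2$ for $x\ge600\sigma$.

\emph{The two ends.} The function $\log|F|+b^2$ increases with $b\ge0$. At $z_1$ and on the vertical part of $\Sigma$, we therefore have $\log|F|\ge\mathcal U(x_1)-4x_1^2\ge-\frac34\sigma^2$. The term at $z_1$ and the vertical part contribute at most $C\sigma^3e^{3\sigma^2/4}\le Ce^N$. For $k\ge600\sigma$, the ridge has length at most $Ck$ over $[k,k+1]$. Since $|F|\ge e^{x^2/2}$ there, the part $x\ge600\sigma$ contributes at most $C\sigma$.

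\emph{The middle part.} Let $\Sigma'$ be the ridge over $[x_1,600\sigma]$. It remains to show that
\[
\int_{\Sigma'}\Theta\,|F|^{-1}|dz|\le C\sigma e^N .
\]
The length of $\Sigma'$ is at most $C\sigma$, which handles the points in the first case of \eqref{eq:Theta}. If the second case occurs anywhere on $\Sigma'$, then $p\asymp\sigma$. By \eqref{eq:ridge2} we then have, on all of $\Sigma'$,
\[
|\mathcal U'(x)-2(x-n\delta)|\le\frac{4np}{|p^2-z^2|}\le\sqrt{4np/x}\le C\sqrt n .
\]
So $|\mathcal U'|\ge1$ outside an interval of length $C\sqrt n$. On each of the at most two remaining intervals $\mathcal U$ is monotone, and $\int e^{-\mathcal U}dx\le\int e^{-\mathcal U}|\mathcal U'|\,dx\le e^N$. Since the variation of $b$ is at most $2\sqrt n$, we obtain $\int_{\Sigma'}|F|^{-1}|dz|\le C\sqrt n\,e^N$. Multiplying by the bound $C\sigma/\sqrt n$ from \eqref{eq:Theta} completes the proof. \qed

\end{document}
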